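# Large deviations of invariant measures with arbitrarily many equilibria and degenerate noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the small-noise large deviation principle for invariant measures of classical and fractional reaction–diffusion equations on $\mathbb R^n$ with multiplicative noise. No assumption is made on the number, stability or nondegeneracy of the equilibria. In the fractional case, finitely many Brownian motions acting in an arbitrarily small ball suffice. The method also removes the Freidlin–Wentzell finiteness condition for every smooth drift on a torus of dimension at most three. Finally, for every finite $k$ we construct a $C^k$ gradient-like drift, with additive nondegenerate noise, whose invariant measures satisfy no large deviation principle.

## 1. Introduction

### 1.1. Previous results

Probability measures $\mu^\varepsilon$ satisfy the large deviation principle (LDP) with rate function $I$ if
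$$\liminf_{\varepsilon\to0}\varepsilon\log\mu^\varepsilon(O)\ge-\inf_O I,\qquad \limsup_{\varepsilon\to0}\varepsilon\log\mu^\varepsilon(C)\le-\inf_C I$$
for all open $O$ and closed $C$. The function $I$ is *good* if its sublevel sets are compact.

Freidlin and Wentzell [11, Ch. 6] proved the LDP for invariant measures of elliptic diffusions whose limit sets lie in finitely many equivalence classes. Puhalskii [21] allows a locally finite set of equilibria, under exact local controllability. Finiteness is unnecessary when the invariant measure is explicit, as for reversible systems or on the circle [8].

For non-reversible stochastic PDEs, almost all results require a single globally attracting state.

- This is the setting of Sowers [25], Cerrai–Röckner [4], Brzeźniak–Cerrai [3] and the recent general criterion of Bai–Feng–Zhao [1]; see also [5, 18].
- On $\mathbb R^n$, Wang [27] treated additive noise. Wang and Yang [28] treated multiplicative noise, assuming contractive dynamics and a coercivity exponent $p>4$.
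- For finite-rank noise, Liu–Lu–Shi–Wang [17] prove an upper bound, and a matching lower bound when the attractor is a point.

The strongest multistable result I know is Martirosyan's [19] for the damped wave equation. It requires a bounded domain, additive noise in every mode, and finitely many equilibria.

### 1.2. Main result

In $H=L^2(\mathbb R^n)$, with norm $\|\cdot\|$, consider
$$du+\mathcal N(u)\,dt=\sqrt\varepsilon\sum_{k\ge1}\sigma_k(x,u)\,dW_k,\qquad \mathcal N(u)=Au+\lambda u+F(x,u)-g. \tag{1.1}$$
Here $A=(-\Delta)^\alpha$ with $0<\alpha\le1$, the constant $\lambda>0$ is arbitrary, and $g\in L^2\cap L^\infty$. All coefficients are measurable. The following assumptions hold throughout.

**(F)** $F(x,\cdot)$ is $C^\infty$, and each $\partial_r^jF$, $j\ge0$, is bounded on every strip $\mathbb R^n\times[-R,R]$. For some $p\ge2$, $\lambda_1,L>0$, $0\le\psi_1\in L^1\cap L^\infty$ and $\psi_2\in L^{p/(p-1)}$,
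$$F(x,r)r\ge\lambda_1|r|^p-\psi_1,\qquad |F|\le L|r|^{p-1}+\psi_2,\qquad -L\le\partial_rF\le L(1+|r|^{p-2}).$$

**(σ)** $\sigma(\cdot,0)\in L^2(\mathbb R^n;\ell^2)$ and $|\sigma(x,r)-\sigma(x,s)|_{\ell^2}\le L|r-s|$.

An example is the Allen–Cahn nonlinearity $F=r^3-a(x)r$, for any $a\in L^2\cap L^\infty$.

A *path* is a solution $u_v(\cdot,y)$ of
$$u'+\mathcal N(u)=\sigma(u)v:=\sum_k\sigma_k(\cdot,u)v_k,\qquad u(0)=y. \tag{1.2}$$
Its *cost* is $\frac12\int|v|^2dt$. The quasipotential is
$$V(y,z)=\lim_{\rho\downarrow0}\ \inf\Big\{\tfrac12\int_0^T|v|^2dt:\ T\ge0,\ \operatorname{dist}(u_v(T,y),z)<\rho\Big\}. \tag{1.3}$$

Let $X=H^\alpha\cap L^p$, and let $E=\{e\in X:\mathcal N(e)=0\}$ be the set of equilibria. For $e\in E$ put $L_e=A+\lambda+\partial_rF(\cdot,e)$. Some condition on the noise is necessary, as the case $\sigma=0$ shows. We use two qualitative ones.

**(N1)** If $e\in E$ and $\phi$ is an eigenfunction of $L_e$ with eigenvalue $\le0$, then $(\sigma_k(\cdot,e),\phi)\ne0$ for some $k$.

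**(N2)** There is $e_*\in E$ that can be approached arbitrarily closely by paths from every $e\in E$.

Put $E_*=\{e\in E:V(e_*,e)<\infty\}$. For a finite set $K\subset E_*$ and $e\in K$, let $\Theta_K(e)$ be the minimum of $\sum_{a\to b}V(a,b)$ over spanning trees of $K$ directed towards $e$.

**Theorem 1.** *Assume (N1) and (N2). For small $\varepsilon$, equation (1.1) has invariant probability measures. Every family $(\mu^\varepsilon)$ of them satisfies the LDP in $H$ with the good rate function*
$$I(y)=\lim_{j\to\infty}\Big(\min_{e\in K_j}\big[\Theta_{K_j}(e)+V(e,y)\big]-\min_{K_j}\Theta_{K_j}\Big). \tag{1.4}$$
*Here $K_j\subset E_*$ are any finite sets converging to $E_*$ in the Hausdorff metric.*

Under the contraction hypothesis of [28], conditions (N1) and (N2) hold trivially and (1.4) is the rate function found there. In general they can be checked without knowing the equilibria.

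**Proposition 2.**

*(a) Condition (N1) holds if, for some nonempty open $O$ and every $e\in E$, the closure of the range of $\sigma(e)$ contains $L^2(O)$. Whenever (N1) holds, it already holds for $\sigma_1,\dots,\sigma_m$ with some finite $m$.*

*(b) Condition (N2) holds if $\sigma(y)$ has dense range for every $y\in H$.*

*(c) Suppose $0\le\underline\sigma(x)\le\sigma_1(x,r)\le\overline\sigma(x)$ with $\overline\sigma\in L^2$. Then (N2) holds if $\underline\sigma>0$ a.e., or if $\alpha<1$ and $\underline\sigma$ is bounded away from zero on some ball.*

In particular, let $\alpha<1$. For any $\lambda,F,g$ and any ball $O$, Theorem 1 applies to suitable $\sigma_1,\dots,\sigma_m\in C_c^\infty(O)$. It still applies after arbitrary further components satisfying (σ) are added.

### 1.3. Finite dimensions

Let $\mu^\varepsilon$ be the invariant measure of $dX=b(X)\,dt+\sqrt\varepsilon\,dW$ on $\mathbb T^d$.

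**Theorem 3.** *Let $b$ be $C^\infty$. Suppose that $d\le3$, or that every $\omega$-limit set of $b$ contains an equilibrium or a periodic orbit. Then $(\mu^\varepsilon)$ satisfies the LDP.*

**Theorem 4.** *For every finite $k$ there are $d$ and a $C^k$ vector field $b$ on $\mathbb T^d$, all of whose $\omega$-limit sets consist of equilibria, such that $(\mu^\varepsilon)$ satisfies no LDP.*

Thus the finiteness condition cannot simply be deleted: smoothness is what replaces it. To my knowledge, Theorems 1, 3 and 4 are new. I do not settle the case of an arbitrary smooth drift in dimension $d\ge4$, or of non-gradient PDEs such as Navier–Stokes with a large force.

### 1.4. Method

Every subsequential rate function satisfies a flux-balance identity across each splitting of $E$ into two compact sets. This idea is due to Puhalskii [21]. On a finite set such identities have a unique normalized solution; compare [24].

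For infinite $E$, we show that the difference of two solutions maps $E_*$ onto an interval. A Sard-type theorem forces this interval to be a point. That theorem is modelled on work of Fathi–Figalli–Rifford on the Mather quotient [9]. For the PDE, we obtain it by using feedback stabilization to follow curves of approximate equilibria.

The counterexample uses an arc of critical points in the style of Whitney [29] and Mather [20].

## 2. An abstract criterion

In this section $H$ is a complete separable metric space. Each $y\in H$ and each square-integrable control $v$, with values in a separable Hilbert space, determine a continuous path $u_v(\cdot,y)$ starting at $y$. Paths can be restricted, shifted and concatenated together with their controls. Define $V$ by (1.3), and let $\mathcal K_T^s(y)$ be the set of paths on $[0,T]$ from $y$ with cost at most $s$.

Let $X^\varepsilon$ be Markov processes with continuous trajectories and invariant probability measures $\mu^\varepsilon$. Let $E\subset H$ be nonempty and compact. We assume the following.

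**(H1)** For each $T$, on bounded sets, the map $(y,v)\mapsto u_v(\cdot,y)\in C([0,T];H)$ is Lipschitz in $y$ uniformly in $v$, and weakly continuous in $v$. Given a bounded set $B$ and $M,\delta,\gamma>0$, for all small $\varepsilon$,
$$P_y\big(\operatorname{dist}(X^\varepsilon,\varphi)<\delta\big)\ge e^{-(s+\gamma)/\varepsilon},\qquad P_y\big(\operatorname{dist}(X^\varepsilon,\mathcal K^s_T(y))\ge\delta\big)\le e^{-(s-\gamma)/\varepsilon}$$
whenever $y\in B$, $0\le s\le M$ and $\varphi\in\mathcal K_T^s(y)$.

**(H2)** For all $M,\delta>0$, some finite union $O$ of $\delta$-balls satisfies $\limsup\varepsilon\log\mu^\varepsilon(H\setminus O)\le-M$.

**(H3)** For bounded $B$ and $M,\rho>0$, there is $T$ such that every path in $\mathcal K_T^M(y)$, $y\in B$, meets the open $\rho$-neighbourhood of $E$.

**(H4)** $V$ is lower semicontinuous on $H\times H$, and $V(e,e')\to0$ uniformly as $\operatorname{dist}(e,e')\to0$ in $E$.

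**(H5)** Some $e_*\in E$ satisfies $V(e,e_*)<\infty$ for all $e\in E$.

**(H6)** If a real function $h$ on a compact subset of $E$ satisfies $|h(e)-h(e')|\le V(e,e')+V(e',e)$, then its range has Lebesgue measure zero.

**Theorem 5.** *Under (H1)–(H6), $(\mu^\varepsilon)$ satisfies the LDP with the good rate function (1.4).*

*Proof.* Continuity in the initial point gives the triangle inequality for $V$. By (H4) and (H5), the set $E_*$ is open and closed in $E$. Moreover, $V$ is finite and continuous on $E\times E_*$, and infinite on $E_*\times(E\setminus E_*)$.

By (H2), every sequence $\mu^{\varepsilon_j}$ with $\varepsilon_j\to0$ is exponentially tight. It therefore has a subsequence satisfying an LDP with some good rate function $I$ [10, Lemma 3.3 and Theorem 3.7]. It suffices to show that $I$ is always given by (1.4). We work along such a subsequence.

*Step 1: stationary paths.* We claim that the stationary process on $[0,T]$ satisfies the LDP with rate
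$$\mathcal I_T(\varphi)=I(\varphi(0))+\text{the least cost of }\varphi .$$
The sublevel sets of $\mathcal I_T$ are continuous images of the sets $\{(y,v):I(y)+\frac12\|v\|_{L^2}^2\le s\}$. These are compact when controls carry the weak topology. The lower bound follows from (H1), using one fixed control for all initial points near $\varphi(0)$.

For the upper bound, let $C$ be closed and $s<\inf_C\mathcal I_T$. If $I(y)\le s$, the compact set $\mathcal K_T^{s-I(y)}(y)$ misses $C$. Hence there is an open ball $B_y$ about $y$ with two properties: $I\ge I(y)-\gamma$ on $\overline{B_y}$, and the sets $\mathcal K_T^{s-I(y)}(y')$, $y'\in B_y$, stay a fixed distance from $C$. For small $\varepsilon$,
$$P(X_0^\varepsilon\in B_y,\ X^\varepsilon\in C)\le e^{-(s-3\gamma)/\varepsilon}.$$
Finitely many $B_y$ cover $\{I\le s\}$, and the complement of their union has $\mu^\varepsilon$-measure at most $e^{-(s-\gamma)/\varepsilon}$. This proves the claim.

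*Step 2: reduction to $E$.* Stationarity and the contraction principle give
$$I(z)=\min\{\mathcal I_T(\varphi):\varphi(T)=z\}\qquad\text{for every }T.$$
Since $I$ is lower semicontinuous,
$$I(z)\le I(y)+V(y,z). \tag{2.1}$$
Suppose $I(z)<\infty$. For large $T$, (H3) shows that a minimizing path contains a point $y_\rho$ within $\rho$ of $E$. Then $I(z)\ge I(y_\rho)+V(y_\rho,z)$. Letting $\rho\to0$ and using (H4),
$$I(z)=\min_{e\in E}\,[I(e)+V(e,z)]. \tag{2.2}$$
In particular, $\min_EI=0$.

*Step 3: balance.* Let $E=E_1\sqcup E_2$ with both parts nonempty and compact. For a function $J$ put
$$a_{ij}(J)=\min_{e\in E_i,\ e'\in E_j}[J(e)+V(e,e')].$$
We claim that
$$a_{12}(I)=a_{21}(I). \tag{2.3}$$

Suppose instead that $a_{12}(I)<s'<s<a_{21}(I)$. Let $U_i$ be the open $\rho$-neighbourhood of $E_i$. By compactness and lower semicontinuity, for small $\rho$ the closures are disjoint and
$$I(y)+V(y,z)>s\qquad\text{for }(y,z)\in\overline{U_2}\times\overline{U_1}. \tag{2.4}$$

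Set $\ell(t)=i$ if the first visit of the stationary process to $\overline{U_1}\cup\overline{U_2}$ at or after time $t$ is in $\overline{U_i}$. Set $\ell(t)=0$ if there is no such visit. Since $\ell(0)$ and $\ell(\tau)$ have the same law,
$$P(\ell(0)=1,\ \ell(\tau)\ne1)=P(\ell(0)\ne1,\ \ell(\tau)=1). \tag{2.5}$$

Choose a path from $E_1$ to $U_2$, of duration $\tau$, with $\mathcal I_\tau<s'$. By Step 1, the left side of (2.5) is at least
$$P(X^\varepsilon_0\in U_1,\ X^\varepsilon_\tau\in U_2)\ge e^{-s'/\varepsilon}.$$

Take $T$ from (H3), with $B=\{I\le s\}$ and $M=s$. The event on the right of (2.5) implies one of the following:

- the process visits $\overline{U_2}$ and later $\overline{U_1}$ during $[0,\tau+T]$;
- it avoids $U_1\cup U_2$ throughout $[\tau,\tau+T]$.

Both conditions define closed sets of trajectories. The first has rate at least $s$, by (2.1) and (2.4). So does the second, by stationarity and (H3). The right side of (2.5) is therefore at most $e^{-(s-o(1))/\varepsilon}$. This contradiction, and symmetry, prove (2.3).

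If $E_*\ne E$, apply (2.3) with $E_1=E_*$. Then $a_{12}(I)=\infty$, so $I=\infty$ on $E\setminus E_*$. By (2.1), $I$ is finite on $E_*$. Adding $E\setminus E_*$ to one part of a partition of $E_*$ changes neither side of (2.3). Thus $J=I|_{E_*}$ is *balanced*, meaning that

1. $\min J=0$;
2. $J(e')\le J(e)+V(e,e')$;
3. $a_{12}(J)=a_{21}(J)$ for every partition of $E_*$ into two nonempty compact sets.

*Step 4: uniqueness.* Let $J$ and $\tilde J$ be balanced, and put $h=J-\tilde J$. By property 2, $h$ is continuous and satisfies the inequality in (H6).

If $h$ is not constant, it therefore omits some value $c\in(\min h,\max h)$. The sets $E_1=\{h<c\}$ and $E_2=\{h>c\}$ are compact, and
$$a_{12}(J)<a_{12}(\tilde J)+c=a_{21}(\tilde J)+c<a_{21}(J).$$
This contradicts property 3. Hence $h$ is constant, and $h=0$ by property 1.

*Step 5: the formula.* For finite $K\subset E_*$ put $J_K=\Theta_K-\min\Theta_K$. Consider the Markov chain on $K$ with jump rates $e^{-V(e,e')/\varepsilon}$. By the Markov chain tree theorem [11, Ch. 6, §3], its stationary law is $e^{-(J_K+o(1))/\varepsilon}$. Equality of its fluxes across a cut gives $a_{12}(J_K)=a_{21}(J_K)$ for every partition of $K$.

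The function $J_K$ also has property 2. Indeed, in a tree directed towards $e$, delete the arrow leaving $e'$ and add $e\to e'$.

Extend $J_K$ to $E_*$ by $\min_{e\in K}[J_K(e)+V(e,\cdot)]$. These extensions are uniformly bounded and equicontinuous, and every uniform limit point of $J_{K_j}$ is balanced. By Step 4, $J_{K_j}\to I$ uniformly on $E_*$. Now (2.2), the triangle inequality and (H4) give (1.4). ∎

The next lemma will supply (H6).

**Lemma 6.** *Let $D\subset\mathbb R^d$ be open, let $\mathcal B\in C^\infty(D;\mathbb R^m)$, and let $Z\subset\mathcal B^{-1}(0)$. Suppose $h:Z\to\mathbb R$ satisfies*
$$|h(z)-h(z')|\le C\operatorname{length}(\gamma)\max_\gamma|\mathcal B|$$
*for every $C^1$ curve $\gamma$ in $D$ from $z$ to $z'$. Then $h(Z)$ has measure zero.*

*Proof.* We use induction on $d$, the case $d=0$ being trivial.

Let $Z_0\subset Z$ be the set where all derivatives of $\mathcal B$ of order at most $d$ vanish. On a compact cube $Q\subset D$, Taylor's formula along segments gives $|h(z)-h(z')|\le C_Q|z-z'|^{d+2}$ for $z,z'\in Z_0\cap Q$. Subdividing $Q$ into $N^d$ cubes shows that $h(Z_0\cap Q)$ has outer measure $O(N^{-2})$. Hence $h(Z_0)$ is null.

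Every point of $Z\setminus Z_0$ lies on one of the smooth hypersurfaces $\{\partial^\beta\mathcal B_i=0,\ \nabla\partial^\beta\mathcal B_i\ne0\}$. Cover these by countably many smooth Lipschitz parametrizations $\kappa$. The induction hypothesis applies to each pair $\mathcal B\circ\kappa$, $h\circ\kappa$. ∎

## 3. Global estimates for the PDE

We return to (1.1). Write $[u]=\|A^{1/2}u\|$ and $\|u\|_\alpha^2=\|u\|^2+[u]^2$. Equations (1.1) and (1.2) are well posed in the variational sense by the standard monotonicity method, and Itô's formula holds for $\|u\|^2$; see [13, 22, 26]. Note that $F(\cdot,0)\in L^2\cap L^\infty$ and $\|\sigma(y)-\sigma(z)\|_{HS}\le L\|y-z\|$.

We will use two elementary facts. First, the Sobolev and Hölder inequalities give $\kappa>0$ such that
$$\int_\Sigma w^2\le C|\Sigma|^\kappa\|w\|_\alpha^2. \tag{3.1}$$
With Rellich's theorem, this shows that restriction $H^\alpha\to L^2(\Sigma)$ is compact whenever $|\Sigma|<\infty$.

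Second, for a sufficiently small $\delta_0>0$,
$$\partial_rF(x,r)\ge-\lambda/2\qquad\text{if }|r|\le\delta_0\text{ and }\psi_1(x)\le\delta_0^3. \tag{3.2}$$
Indeed, at such $x$ we have $F(x,\delta_0)-F(x,-\delta_0)\ge-2\delta_0^2$. So $\partial_rF\ge-\delta_0$ somewhere in $[-\delta_0,\delta_0]$, and $\partial_r^2F$ is uniformly bounded there.

**Lemma 7.** *Fix $R$ and $M$. Consider all paths on $[0,\infty)$ with $\|u(0)\|\le R$ and total cost at most $M$.*

*(a) They are uniformly bounded in $H$.*

*(b) For every $\delta>0$ there is $t_0$ such that all their values at times $t\ge t_0$ lie in a finite union of $\delta$-balls.*

*(c) The set $E$ is nonempty and compact. For each such path, $\operatorname{dist}(u(j),E)\ge\rho$ holds for at most $N(R,M,\rho)$ integers $j$. In particular, (H3) holds.*

*Proof.* Testing (1.2) with $u$ gives
$$\frac d{dt}\|u\|^2+\lambda\|u\|^2+2[u]^2+2\lambda_1\|u\|_{L^p}^p\le C+C|v|^2(1+\|u\|^2). \tag{3.3}$$
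Gronwall's lemma proves (a).

*Tails.* We use Wang's cutoff method [26]. Let $0\le\vartheta\le1$ vanish on $\{|x|\le k\}$, equal $1$ on $\{|x|\ge2k\}$, and have Lipschitz constant $1/k$. Then
$$\langle Au,\vartheta^2u\rangle\ge-Ck^{-2\alpha}\|u\|^2.$$
For $\alpha=1$, the left side equals $\|\nabla(\vartheta u)\|^2-\|u\nabla\vartheta\|^2$. For $\alpha<1$, integrate the inequality
$$(u_x-u_{x'})(\vartheta_x^2u_x-\vartheta_{x'}^2u_{x'})\ge-u_xu_{x'}(\vartheta_x-\vartheta_{x'})^2$$
against $|x-x'|^{-n-2\alpha}$, where subscripts denote values. Testing (1.2) with $\vartheta^2u$ now yields
$$\frac d{dt}\|\vartheta u\|^2+\lambda\|\vartheta u\|^2\le\tau_k(1+|v|^2)+C|v|^2\|\vartheta u\|^2, \tag{3.4}$$
where
$$\tau_k=Ck^{-2\alpha}+C\int_{|x|>k}\big(\psi_1+g^2+|\sigma(x,0)|^2\big)\longrightarrow0.$$
Hence $\|\vartheta u(t)\|^2\le C(e^{-\lambda t}+\tau_k)$.

*Energy.* On $X$ define
$$\Phi(u)=\tfrac12[u]^2+\tfrac\lambda2\|u\|^2-(g,u)+\int\!\!\int_0^{u(x)}F(x,r)\,dr\,dx.$$
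The bound $\partial_rF\ge-L$ implies
$$\int_0^rF(x,s)\,ds\ge\tfrac r2F(x,\tfrac r2)+\tfrac r2F(x,0)-\tfrac L4r^2.$$
So, for large $C$, the functional $\Phi+C\|\cdot\|^2$ is convex, continuous and coercive on $X$. Its extension by $+\infty$ is lower semicontinuous on $H$.

By Brezis's theorem on subgradient flows with $L^2(0,T;H)$ forcing [2, Théorème 3.6], both $u$ and $\Phi(u)$ are locally absolutely continuous for $t>0$, and
$$\|u'\|^2+\frac d{dt}\Phi(u)=(\sigma(u)v,u').$$
By (3.3), $\Phi(u(t_1))\le C$ for some $t_1\in(0,1)$. Therefore
$$\sup_{t\ge1}\|u(t)\|_X+\int_1^\infty\|u'\|^2dt\le C(R,M). \tag{3.5}$$
Together with the tail bound and Rellich's theorem, this proves (b).

*Differences.* For two paths $u,\tilde u$ with controls $v,\tilde v$, the difference $w=u-\tilde u$ satisfies
$$\tfrac12\frac d{dt}\|w\|^2\le L(1+|v|)\|w\|^2+(\sigma(\tilde u)(v-\tilde v),w). \tag{3.6}$$
On bounded sets of initial points and controls, it follows that
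$$\sup_{t\le T}\|w(t)\|\le C_T\big(\|w(0)\|+\|v-\tilde v\|_{L^2}\big). \tag{3.7}$$

We claim that there are $t_0,\eta>0$ such that
$$t\ge t_0,\quad\operatorname{dist}(u(t),E)\ge\rho\quad\Longrightarrow\quad\int_t^{t+1}(\|u'\|^2+|v|^2)\ge\eta.$$
Otherwise, (b) gives a convergent sequence $u_j(t_j)\to y\notin E$ along which these integrals tend to zero. By (3.7), the uncontrolled path from $y$ is then constant, so $y\in E$, a contradiction.

The claim and (3.5) give the counting bound in (c), and show that $E\ne\emptyset$. Finally, $E$ is bounded by (3.3), closed by (3.7), and totally bounded by (b). ∎

**Lemma 8.** *Conditions (H1) and (H2) hold, and invariant measures exist for small $\varepsilon$.*

*Proof.* Lipschitz continuity is (3.7).

For weak continuity, let $v_j\rightharpoonup v$. Put $w_j=u_{v_j}-u_v$ and $f_j=\sigma(u_v)(v_j-v)$, so that $f_j\rightharpoonup0$ in $L^2(0,T;H)$. By (3.6), it suffices to show that $\int_0^t(f_j,w_j)\to0$ uniformly in $t$.

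Choose an orthogonal projection $\Pi$ onto a finite-dimensional subspace of $C_c^\infty$ with $\sup_t\|(1-\Pi)\sigma(u_v(t))\|_{HS}\le\eta$. The contribution of $(1-\Pi)f_j$ is $O(\eta)$. By (1.2) and (3.3), $\Pi w_j$ is bounded in $W^{1,p/(p-1)}(0,T)$. Thus the functions $1_{[0,t]}\Pi w_j$ form a precompact subset of $L^2(0,T;H)$, and their pairings with $f_j$ tend to zero uniformly. This proves weak continuity, and with it the compactness of $\mathcal K_T^s(y)$.

Let $u_v^\varepsilon$ solve (1.1) with the added drift $\sigma(u)v$. By [23, Theorem 2.13], the probability bounds in (H1) follow if $\sup_{t\le T}\|u_v^\varepsilon-u_v\|\to0$ in probability, uniformly over bounded initial data and adapted controls of almost surely bounded cost.

To check this, stop $w=u_v^\varepsilon-u_v$ when $\|w\|=1$. Itô's formula and the pathwise Gronwall lemma give
$$\sup\|w\|^2\le C\big(\varepsilon+\sqrt\varepsilon\,\sup|\mathcal M|\big),$$
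where $\mathcal M$ is a martingale with $\langle\mathcal M\rangle_T\le C$. This proves (H1).

Next put $Y=1+\|u\|^2$, so that $\|\sigma(u)\|_{HS}^2\le C_\sigma Y$. Let $m=\lambda/(4C_\sigma\varepsilon)\ge1$. For a constant $R_0$ independent of $\varepsilon$, the drift of $Y^m$ is at most
$$mY^{m-1}\big(C-\lambda Y+2m\varepsilon C_\sigma Y\big)=\tfrac\lambda2mY^{m-1}(R_0-Y)\le\tfrac\lambda2(R_0^m-Y^m).$$
Thus $\limsup_{t\to\infty}\mathbb E_yY_t^m\le R_0^m$ for every $y$. Applying invariance to bounded truncations of $Y^m$ gives
$$\mu^\varepsilon(Y>r)\le(R_0/r)^m.$$

Given $M$, choose $R$ with $\mu^\varepsilon(\|y\|>R)\le e^{-M/\varepsilon}$. Take $t_0$ and the $\delta$-balls from Lemma 7(b). By invariance and (H1) on $[0,t_0]$, the complement of the concentric $2\delta$-balls has measure at most $e^{-(M-o(1))/\varepsilon}$. This is (H2).

Finally, for the solution of (1.1) starting at $0$, Itô's formula gives (3.3) and (3.4) in expectation, with $|v|^2$ replaced by $\varepsilon$. For small $\varepsilon$, the time-averaged laws therefore have bounded second moments in $H^\alpha$ and uniformly small tails. They are tight. The semigroup is Feller by the Itô version of (3.6), so the Krylov–Bogoliubov theorem gives an invariant measure. ∎

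## 4. Near the equilibria: proof of Theorem 1

Let $\mathcal Y=L^2\cap L^\infty$.

**Lemma 9.** *The set $E$ is compact in $\mathcal Y$. For each $e\in E$ the following hold.*

*(a) The essential spectrum of $L_e$ lies in $[\lambda/2,\infty)$. Its spectral subspace $N_e$ for $(-\infty,0]$ is finite-dimensional and contained in $H^{2\alpha}\cap L^\infty$.*

*(b) Let $\Pi_0$ be the orthogonal projection onto $\ker L_e$. There are a ball $D$ about $0$ in $\ker L_e$ and smooth maps $\chi:D\to\mathcal Y$ and $\mathcal B:D\to\ker L_e$ such that*
$$\chi(0)=e,\qquad \chi(\zeta)\in X,\qquad \mathcal N(\chi(\zeta))=\mathcal B(\zeta).$$
*Every equilibrium $e'$ near $e$ equals $\chi(\Pi_0(e'-e))$.*

*Proof.* The operator $\mathcal R=(A+\lambda)^{-1}$ is convolution with an integrable kernel. If $\|a\|_\infty\le\Lambda$, $w\in H$ and $f=w+\mathcal R(aw)\in\mathcal Y$, then
$$\|w\|_\infty\le C_\Lambda(\|w\|+\|f\|_\infty). \tag{4.1}$$
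To see this, split the kernel as $G_1+G_2$, with $\|G_1\|_{L^1}\le1/(2\Lambda)$ and $G_2\in L^1\cap L^2$. Then
$$w+G_1*(aw)=f-G_2*(aw)\in\mathcal Y.$$
The Neumann series for the left side converges in both $L^2$ and $L^\infty$, which gives (4.1).

For large $R$, we have $\operatorname{sgn}(r)F(x,r)>\|g\|_\infty$ whenever $|r|\ge R$. Testing $\mathcal N(e)=0$ with $(\pm e-R)_+$ shows that $|e|\le R$. Applying (4.1) to the difference of two equilibria gives $\|e-e'\|_\infty\le C\|e-e'\|$. So $E$ is compact in $\mathcal Y$.

(a) By (3.2), $\partial_rF(\cdot,e)\ge-\lambda/2-L1_\Sigma$ for a set $\Sigma$ of finite measure. Since $H^\alpha\to L^2(\Sigma)$ is compact, the min–max principle gives the spectral assertion. Eigenfunctions are bounded by (4.1).

(b) By (F), the map
$$\Psi(y)=y+\mathcal R\big(F(\cdot,y)-g+\Pi_0(y-e)\big)$$
is smooth on $\mathcal Y$, and $\Psi(e)=0$. Its derivative at $e$ is bijective on $H$, because $L_e+\Pi_0:H^{2\alpha}\to H$ is bijective. By (4.1), it is also bijective on $\mathcal Y$.

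Using the inverse function theorem, define
$$\chi(\zeta)=\Psi^{-1}(\mathcal R\zeta),\qquad \mathcal B(\zeta)=\zeta-\Pi_0(\chi(\zeta)-e).$$
Then $\chi(\zeta)\in H^{2\alpha}\cap\mathcal Y$ and $\mathcal N(\chi(\zeta))=\mathcal B(\zeta)$. The last assertion holds because $\Psi(e')=\mathcal R\Pi_0(e'-e)$ for every equilibrium $e'$. ∎

**Lemma 10 (stabilization).** *Assume (N1). There are an integer $T$ and constants $\rho,C>0$ with the following property. Write $S(y,v)=u_v(T,y)$. If*
$$\operatorname{dist}(\tilde y,E)\le\rho,\qquad\|\tilde v\|_{L^2(0,T)}\le\rho,\qquad\|y-\tilde y\|\le\rho,$$
*then some control $v$ satisfies*
$$\|v-\tilde v\|_{L^2}\le C\|y-\tilde y\|,\qquad\|S(y,v)-S(\tilde y,\tilde v)\|\le\tfrac12\|y-\tilde y\|.$$

*Proof.* Fix $e\in E$, and let $\Pi$ be the orthogonal projection onto $N_e$. Condition (N1) is the Hautus criterion [14] for controllability of the pair $(L_e|_{N_e},\Pi\sigma(e))$. By pole placement, there is $K=K\Pi:H\to\ell^2$ such that
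$$\mathsf M=(L_e-\Pi\sigma(e)K)|_{N_e}$$
has spectrum in the open right half-plane.

Choose a positive definite $Q_0$ on $N_e$ with $(\mathsf M\xi,Q_0\xi)\ge\|\xi\|^2$. Put
$$Q=\beta Q_0\Pi+(1-\Pi)=1+G.$$
The form of $L_e$ is $H^\alpha$-coercive on $N_e^\perp$. For large $\beta$ we therefore have
$$\langle L_ew-\sigma(e)Kw,Qw\rangle\ge c\|w\|_\alpha^2. \tag{4.2}$$
Also $\|Gw\|_\infty\le C\|w\|$, by Lemma 9(a).

Let $\tilde u$ be a path with $\|\tilde v\|_{L^2}\le1$. Let $u$ solve (1.2) with the feedback control $v=\tilde v+Kw$, where $w=u-\tilde u$. The feedback term is Lipschitz on bounded subsets of $H$, so $u$ exists at least until it leaves the unit ball about $e$. We have
$$w'+L_ew-\sigma(e)Kw=-qw+(\sigma(u)-\sigma(e))Kw+(\sigma(u)-\sigma(\tilde u))\tilde v,$$
where
$$q=\int_0^1\partial_rF(\cdot,\tilde u+sw)\,ds-\partial_rF(\cdot,e).$$

Suppose both paths remain within $\eta^2$ of $e$ in $H$. Then the set
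$$\Sigma=\{|u-e|>\eta\}\cup\{|\tilde u-e|>\eta\}$$
has measure at most $2\eta^2$. Off $\Sigma$ we have $|q|\le C\eta$. On $\Sigma$,
$$-C\le q\le C(1+|u|^{p-2}+|\tilde u|^{p-2}).$$
The identity
$$qw\,Qw=q(w+\tfrac12Gw)^2-\tfrac14q(Gw)^2$$
shows that the unbounded part of $q$ only needs to be estimated against the bounded function $Gw$.

Put $\mathcal P=\|u\|_{L^p}^p+\|\tilde u\|_{L^p}^p$. By (3.1) and Hölder's inequality,
$$\int qw\,Qw\ge-o(1)\big(\|w\|_\alpha^2+\mathcal P\|w\|^2\big)\qquad(\eta\to0).$$
Combining this with (4.2) gives, for small $\eta$,
$$\frac d{dt}(Qw,w)\le\big(-c'+o(1)\mathcal P+C|\tilde v|\big)(Qw,w).$$
By (3.3), $\int_0^t\mathcal P\le C(1+t)$ with $C$ independent of $\eta$. Also $\int_0^t|\tilde v|\le\sqrt t$. Fixing $\eta$ small, we obtain
$$\|w(t)\|+|v(t)-\tilde v(t)|\le C_e\exp(-c_et)\|w(0)\|. \tag{4.3}$$

Choose $r_e$ with $(1+C_e)r_e<\eta^2$. If $\|w(0)\|\le r_e$, a continuity argument shows that (4.3) holds for as long as $\tilde u$ stays in $B(e,r_e)$.

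Cover $E$ by finitely many balls $B(e_i,r_{e_i}/2)$. Choose $T$ with $C_{e_i}\exp(-c_{e_i}T)\le\frac12$ for all $i$. By (3.7), if $\rho$ is small, each path $u_{\tilde v}(\cdot,\tilde y)$ in the statement stays in one ball $B(e_i,r_{e_i})$ during $[0,T]$. The lemma follows from (4.3). ∎

*Proof of Theorem 1.* By Theorem 5 and Lemmas 7 and 8, it remains to verify (H4)–(H6). Take $T$ and $\rho\le1$ from Lemma 10.

*Lower semicontinuity.* Let $y_k\to y$, $z_k\to z$ and $V(y_k,z_k)<M$. Choose a path $\tilde u$ from $y_k$, of cost less than $M$, that comes within $1/k$ of $z_k$. Extend its control $\tilde v$ by zero.

Call the interval $[jT,(j+1)T]$ *bad* if $\operatorname{dist}(\tilde u(jT),E)\ge\rho$, or if $\tilde v$ has $L^2$-norm greater than $\rho$ on it. By Lemma 7(c), the number of bad intervals is at most some $N$ independent of $k$.

Build a path from $y$ by using $\tilde v$ on bad intervals and Lemma 10 on the others. By (3.7), a bad interval multiplies the error by at most a constant $C_1\ge1$. Every other interval halves it. So the error at time $jT$ is at most
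$$(2C_1)^N2^{-j}\|y-y_k\|,$$
which is below $\rho$ for large $k$. The two paths differ uniformly by $O(\|y-y_k\|)$, and so do their controls in $L^2(0,\infty)$. Hence $V(y,z)\le M$.

*Following approximate orbits.* Let $y_0,y_1,\dots$ lie within $\rho$ of $E$ and be eventually equal to $e'\in E$. Suppose that $d_j=\|S(y_j,0)-y_{j+1}\|\le\rho/2$ for all $j$. Repeated use of Lemma 10 with $\tilde v=0$ gives a path from $y_0$ whose errors $\delta_j=\|u(jT)-y_j\|$ satisfy
$$\delta_0=0,\qquad\delta_{j+1}\le\tfrac12\delta_j+d_j.$$
Thus $\delta_j\le\rho$, $\delta_j\to0$ and $\sum\delta_j^2\le4\sum d_j^2$. Consequently
$$V(y_0,e')\le C\sum_jd_j^2. \tag{4.4}$$

Taking $y_j=e'$ for $j\ge1$ gives $V(y,e')\le C\|y-e'\|^2$ for $y$ near $e'$, uniformly in $e'\in E$. This completes the proof of (H4). Together with (N2), it also gives (H5).

*The Sard property.* Fix $e\in E$ and use Lemma 9(b). Shrink $D$ so that $\chi$ and $\mathcal B$ are Lipschitz, $\chi(D)\subset B(e,\rho)$, and $\sup_D|\mathcal B|$ is small. The constant function $\chi(\zeta)$ solves the uncontrolled equation with error $\mathcal B(\zeta)$. The estimate behind (3.6) therefore gives
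$$\|S(\chi(\zeta),0)-\chi(\zeta)\|\le C|\mathcal B(\zeta)|.$$

Let $\gamma\subset D$ be a curve of length $\ell$ joining two zeros $\zeta,\zeta'$ of $\mathcal B$. Put $\beta=\max_\gamma|\mathcal B|$, and note that $\beta\le C\ell$. For $\beta'$ slightly larger than $\beta$, divide $\gamma$ into at most $1+\ell/\beta'$ arcs of length at most $\beta'$.

Apply (4.4) to the images under $\chi$ of the division points. Each $d_j$ is at most $C\beta'$, so $V(\chi(\zeta),\chi(\zeta'))\le C(\beta'^2+\ell\beta')$. Letting $\beta'\downarrow\beta$,
$$V(\chi(\zeta),\chi(\zeta'))\le C\operatorname{length}(\gamma)\max_\gamma|\mathcal B|.$$
If $h$ is as in (H6), Lemma 6 now applies to $h\circ\chi$. Finitely many sets $\chi(\mathcal B^{-1}(0))$ cover $E$, so the range of $h$ is null. ∎

## 5. Proof of Proposition 2

**(a)** An eigenfunction $\phi$ violating (N1) vanishes on $O$. By the eigenvalue equation, so does $A\phi$.

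For $\alpha<1$, a function in $L^2$ that vanishes on an open set together with its fractional Laplacian is zero [12, Theorem 1.2]. For $\alpha=1$, use classical unique continuation for Schrödinger operators with bounded potentials. In both cases $\phi=0$, a contradiction.

Now assume (N1), and suppose that no finite $m$ suffices. Then there are $e_m\in E$ and unit eigenfunctions $\phi_m$ of $L_{e_m}$, with eigenvalues $\nu_m\in[\lambda-L,0]$, orthogonal to $\sigma_k(\cdot,e_m)$ for all $k\le m$.

Along a subsequence, $e_m\to e$ in $\mathcal Y$ and $\nu_m\to\nu\le0$. Thus $(L_e-\nu)\phi_m\to0$. By Lemma 9(a), a further subsequence converges to a unit eigenfunction of $L_e$. It is orthogonal to every $\sigma_k(\cdot,e)$, contradicting (N1).

**(b)** Let $\mathcal C$ be the closure of the set reachable from $e$. Paths starting in $\mathcal C$ stay in $\mathcal C$.

Fix $v\in\ell^2$, and let $y'=\sigma(y)v$ on $[0,1]$. Approximate $y$ in $C^1([0,1];H)$ by a curve $\tilde y$ in a finite-dimensional subspace of $C_c^\infty$. For small $\tau$, the function $\tilde y(t/\tau)$ solves (1.2) with control $v/\tau$, up to a small error in $L^1(0,\tau;H)$. The Gronwall factor $e^{L(\tau+|v|)}$ is bounded, so $u_{v/\tau}(\tau,y(0))\to y(1)$. Hence $\mathcal C$ is invariant under the flow of every field $\sigma(\cdot)v$.

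If $\mathcal C\ne H$, some $z\notin\mathcal C$ has a nearest point $y\in\mathcal C$, since points with this property are dense [7]. Invariance gives $(z-y,\sigma(y)v)\le0$ for every $v$. This contradicts the density of the range.

**(c)** Choose $e_*\in E$ maximizing the inner product with a fixed, everywhere positive $L^2$ function. Then the only equilibrium satisfying $e'\ge e_*$ is $e_*$.

Let $u$ start at $e\in E$ with the constant control $(M,0,0,\dots)$, where $M\ge0$. Since $0\le\sigma_1\le\overline\sigma$, this path is bounded in $H$. Testing with positive parts gives, for any subsolution $\underline u$, the comparison estimate
$$\|(\underline u-u)_+(t)\|\le e^{L(1+M)t}\|(\underline u-u)_+(0)\|.$$
In particular, $u\ge e$. Thus $z=(e_*-u)_+$ is bounded by $Z=\|e_*-e\|_\infty$.

Where $z>0$ we have $e\le u<e_*$. So (3.2) applies outside the set
$$\Sigma=\{|e|>\delta_0\}\cup\{|e_*|>\delta_0\}\cup\{\psi_1>\delta_0^3\},$$
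which has finite measure. Testing the equation for $e_*-u$ with $z$ gives
$$\tfrac12\frac d{dt}\|z\|^2+[z]^2+\tfrac\lambda2\|z\|^2+\int(M\underline\sigma+k)z\le L\int_\Sigma z^2. \tag{5.1}$$
Here $k=0$ if $\alpha=1$. If $\alpha<1$, then
$$k(t,x)=c_{n,\alpha}\int\frac{(u-e_*)_+(t,x')}{|x-x'|^{n+2\alpha}}\,dx',\qquad c_{n,\alpha}>0.$$

By (3.1), we can choose a bounded $\Sigma'\subset\Sigma$ such that
$$L\int_{\Sigma\setminus\Sigma'}w^2\le[w]^2+\tfrac\lambda4\|w\|^2\qquad\text{for all }w\in H^\alpha.$$
We claim that, for large $M$,
$$M\underline\sigma+k\ge LZ\qquad\text{on }\Sigma',\text{ for }t\ge1. \tag{5.2}$$

If $\underline\sigma>0$ a.e., choose $\Sigma'$ so that also $\inf_{\Sigma'}\underline\sigma>0$. Then (5.2) is immediate.

In the other case, take a nonzero $0\le\phi\in C_c^\infty$ supported in the given ball. Outside the ball, $A\phi\le0$. Hence, for any $\Lambda>0$, the function $e+\Lambda\min(t,1)\phi$ is a subsolution once $M$ is large. For $t\ge1$ this gives $k\ge c\int(\Lambda\phi-Z)_+$ on $\Sigma'$. Taking $\Lambda$ large proves (5.2).

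By (5.1) and (5.2), $\|z(t)\|\to0$.

Now switch off the control at time $t$. Given $\rho>0$, Lemma 7(c) shows that the path comes within $\rho$ of some $e'\in E$ after a further time at most $N$, independent of $t$. By comparison,
$$\|(e_*-e')_+\|\le\rho+e^{LN}\|z(t)\|\le2\rho$$
for large $t$. As $\rho\to0$, every limit point of these $e'$ is an equilibrium above $e_*$, and so equals $e_*$. This proves (N2). ∎

## 6. Proof of Theorem 3

Apply Theorem 5 with $H=\mathbb T^d$ and paths $u'=b(u)+v$. Condition (H1) is classical [11], and (H2) is trivial. Conditions (H4) and (H5) follow from $V(y,z)\le C\operatorname{dist}(y,z)$.

Let $E$ be the projected Aubry set of the Lagrangian $\frac12|\dot y-b(y)|^2$. It consists of the points lying on arbitrarily long loops of arbitrarily small cost. It is compact and contains all $\omega$-limit sets.

By compactness, every uncontrolled orbit comes within $\rho/2$ of $E$ by a fixed time $T_0$. By Gronwall's lemma, staying at distance at least $\rho$ for time $T_0$ costs at least a fixed positive amount. This gives (H3).

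Mather's semi-distance $\delta_M$ on $E$ is continuous and dominates $V(e,e')+V(e',e)$. The set $E$ is invariant under the flow of $b$, and $\delta_M$ vanishes along each orbit in it [9, §2]. For smooth $b$, the following sets have zero one-dimensional Hausdorff measure with respect to $\delta_M$ [9, Theorems 1.1, 1.2 and 1.4]:

- all of $E$, when $d\le3$;
- the sets of stationary and of periodic points of $E$, in every dimension.

Under the second hypothesis of Theorem 3, each point of $E$ has $\delta_M$-distance zero from a stationary or periodic point in its $\omega$-limit set. So under either hypothesis, $E$ has zero one-dimensional Hausdorff measure for $\delta_M$. A function as in (H6) is $1$-Lipschitz for $\delta_M$, and hence has null range. ∎

## 7. Proof of Theorem 4

We replace $\varepsilon$ by $2\varepsilon$, so that the generator is $\varepsilon\Delta+b\cdot\nabla$. The drift will confine the process near a fractal arc and push it towards opposite ends at alternating spatial scales.

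**Lemma 11.** *For each integer $N\ge4$ there are $d$, an arc $\Gamma\subset\mathbb T^d$, a number $\tau>0$, and functions $U,f\in C^{N-1}(\mathbb T^d)$, smooth off $\Gamma$, with the following properties. Write $\varrho=\operatorname{dist}(\cdot,\Gamma)$.*

1. *$U\asymp\varrho^N$, and $|\nabla^jU|+|\nabla^jf|\le C_j\varrho^{N-j}$ off $\Gamma$ for all $j\ge1$.*
2. *$|f|\le\tau$, and $f$ maps $\Gamma$ homeomorphically onto $[-\tau,\tau]$.*
3. *$|\nabla f|\le\frac1{10}|\nabla U|$.*
4. *At each critical point of $U$ off $\Gamma$, we have $\Delta U<0$, and $f$ is constant nearby.*

*Proof.* Assouad's embedding theorem [15, Ch. 12] gives $d$ and a curve $\gamma:[-1,1]\to\mathbb R^d$ with $|\gamma(s)-\gamma(t)|\asymp|s-t|^{1/N}$. Scale it into a small ball, and let $\Gamma$ be its image in the torus. Put
$$P(x)=\sum_{m\in\mathbb Z^d}\int_{-1}^1|x-\gamma(t)-m|^{-d-N}dt.$$
The preimage under $\gamma$ of a ball of radius $r\le1$ has measure at most $Cr^N$. It has measure at least $cr^N$ if the ball is centred on $\Gamma$. Summing over dyadic shells gives
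$$P\asymp\varrho^{-d},\qquad|\nabla^jP|\le C_j\varrho^{-d-j},\qquad\Delta P\ge c\varrho^{-d-2}. \tag{7.1}$$

We next make the critical points of $P$ uniformly nondegenerate. Take a Whitney cover of $\mathbb T^d\setminus\Gamma$ by balls $B(x_i,r_i)$, where $r_i$ is a small fixed multiple of $\varrho(x_i)$. The doubled balls split into finitely many families, each pairwise disjoint. The rescaled functions
$$P_i(\xi)=r_i^dP(x_i+r_i\xi),\qquad|\xi|\le2,$$
are uniformly bounded in every $C^j$.

For each $\eta>0$ there are $\kappa>0$ and vectors $|a_i|\le\eta$ such that
$$|\nabla P_i+a_i|+|\det\nabla^2P_i|\ge\kappa\qquad\text{on }|\xi|\le1,\text{ for all }i. \tag{7.2}$$
For a single $C^2$ function this is Sard's theorem applied to its gradient. The constant $\kappa$ is uniform because the $P_i$ are precompact in $C^2$.

On each ball of the first family, add $a_i\cdot\xi$ to $P_i$, multiplied by a fixed cutoff that equals $1$ on $|\xi|\le1$ and is supported in $|\xi|<2$. Treat the other families in turn. At each stage, take $\eta$ small enough to preserve (7.1) and the earlier bounds (7.2), with changed constants. We keep the name $P$ for the result.

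The inverse function theorem, with these uniform bounds, gives a small $\kappa_1>0$ with two properties. The balls $B(z,2\kappa_1\varrho(z))$ about the critical points $z$ are disjoint. Outside the concentric balls of half the radius, $|\nabla P|\ge c\varrho^{-d-1}$.

Set $U=P^{-N/d}$, extended by zero on $\Gamma$. It satisfies the bounds in property 1. By (7.1), $\Delta U<0$ at its critical points off $\Gamma$. Outside the half-balls, $|\nabla U|\ge c\varrho^{N-1}$.

Let $\gamma(t_i)$ be a nearest point of $\Gamma$ to $x_i$, and let $(\phi_i)$ be a Whitney partition of unity. Define $f_0=\sum t_i\phi_i$ off $\Gamma$, and $f_0(\gamma(t))=t$. For overlapping balls, $|t_i-t_j|\le Cr_i^N$. Hence $|\nabla^jf_0|\le C_j\varrho^{N-j}$ for $j\ge1$. Also $|f_0(x)-f_0(y)|\le C\operatorname{dist}(x,y)^N$ for $y\in\Gamma$.

In each ball $B(z,2\kappa_1\varrho(z))$, use a cutoff to interpolate between $f_0$ and the constant $f_0(z)$, taking the constant on the half-ball. This preserves the bounds. Multiplying by a small $\tau$ gives a function $f$ with all four properties. The derivative bounds imply $C^{N-1}$ regularity across $\Gamma$. ∎

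For a smooth function $\theta:(0,\infty)\to[-1,1]$, put
$$b_\theta=-\nabla U-\theta(U)\nabla f,$$
with $b_\theta=0$ on $\Gamma$. By property 3, $U$ is a strict Lyapunov function for $b_\theta$. So all its $\omega$-limit sets consist of equilibria.

**Lemma 12.** *Suppose $\theta$ equals $\theta_0\in\{1,-1\}$ near $0$. Then, for all small $\varepsilon$,*
$$\mu^\varepsilon\{\theta_0f\ge-\tau/2\}<e^{-\tau/(5\varepsilon)}.$$

*Proof.* By symmetry, assume $\theta=1$ on $(0,2r]$. Choose a smooth $\phi$ with $\phi(0)=0$ and $\frac12\le\phi'\le1$, such that $\phi'=1$ on $[0,r]$ and $\phi'=\frac12$ on $[2r,\infty)$. Put
$$J=\phi(U)+f,\qquad\mathbf c=b_\theta+\nabla J=(\phi'(U)-1)\nabla U+(1-\theta(U))\nabla f.$$
Then $\mathbf c=0$ on $\{U\le r\}$. Property 3 gives
$$\nabla U\cdot\nabla J\ge\tfrac25|\nabla U|^2,\qquad\mathbf c\cdot\nabla J\le0. \tag{7.3}$$
The second inequality follows from the first on $\{U\le2r\}$. On $\{U\ge2r\}$, its left side is at most $(-\frac15+\frac3{25})|\nabla U|^2$.

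Let $\pi$ be the probability measure with density proportional to $e^{-J/\varepsilon}$. Put
$$G=\frac{d\mu^\varepsilon}{d\pi},\qquad\mathcal D=\varepsilon^2\int|\nabla G|^2d\pi.$$
The stationary Fokker–Planck equation reads $\operatorname{div}\big(e^{-J/\varepsilon}(\varepsilon\nabla G-G\mathbf c)\big)=0$. Testing it with $G$ gives
$$2\mathcal D=\int(\mathbf c\cdot\nabla J-\varepsilon\operatorname{div}\mathbf c)G^2d\pi\le-\varepsilon\int(\operatorname{div}\mathbf c)\,G^2d\pi. \tag{7.4}$$

For any $C^1$ vector field $Z$, expanding $\int|\varepsilon\nabla G-GZ|^2d\pi\ge0$ gives
$$\mathcal D\ge\int\big(Z\cdot\nabla J-|Z|^2-\varepsilon\operatorname{div}Z\big)G^2d\pi. \tag{7.5}$$
Take
$$Z=\tfrac15\omega\nabla U,\qquad\omega=\big(1+e^{-(U-r/2)/(5\varepsilon)}\big)^{-1}.$$
Then $|Z|^2+\varepsilon\operatorname{div}Z=\frac\omega5(\frac15|\nabla U|^2+\varepsilon\Delta U)$. Subtracting (7.5) from (7.4) and using (7.3), we get
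$$\mathcal D\le\int\mathcal Q\,G^2d\pi,\qquad\mathcal Q=-\varepsilon\operatorname{div}\mathbf c-\tfrac\omega5\big(\tfrac15|\nabla U|^2-\varepsilon\Delta U\big).$$

On the compact set $\{U\ge r/4\}$, both $\Delta U$ and $-\operatorname{div}\mathbf c$ are at most $C|\nabla U|^2$. This is clear away from the critical points. Near them it follows from property 4, since there
$$-\operatorname{div}\mathbf c=(1-\phi')\Delta U-\phi''|\nabla U|^2.$$
Also $\omega\ge\frac12$ on the support of $\mathbf c$. Hence $\mathcal Q\le0$ on $\{U\ge r/4\}$ for small $\varepsilon$. On $\{U<r/4\}$ we have $\mathcal Q\le Ce^{-r/(20\varepsilon)}$. Therefore
$$\mathcal D\le Ce^{-r/(20\varepsilon)}\int G^2d\pi. \tag{7.6}$$

The only local minimum of $J$ is the endpoint of $\Gamma$ at which $f=-\tau$. Indeed, $J=f$ on $\Gamma$. A critical point of $J$ off $\Gamma$ is critical for $U$ by (7.3), and so has $\Delta J<0$. Every component of a set $\{J<t\}$ contains a local minimum, so all these sets are connected.

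By Holley–Kusuoka–Stroock [16], the Poincaré constant of $\pi$ is $e^{(m+o(1))/\varepsilon}$, where
$$m=\max_{x,y}\Big[\inf_{\gamma:x\to y}\max_\gamma J-J(x)-J(y)\Big]+\min J.$$
Their result extends from smooth to continuous $J$ by uniform approximation. Connectedness of the sublevel sets gives $m=0$.

Together with (7.6), this yields $\operatorname{Var}_\pi G\le\frac12\int G^2d\pi$ for small $\varepsilon$. Since $\int G\,d\pi=1$, we obtain $\int G^2d\pi\le2$. Finally, $J\ge f$ and $\min J=-\tau$, so
$$\mu^\varepsilon\{f\ge-\tau/2\}\le\big(2\,\pi\{f\ge-\tau/2\}\big)^{1/2}\le e^{-(\tau/4-o(1))/\varepsilon}.\qquad∎$$

*Proof of Theorem 4.* Take $N=k+4$. We construct functions $\theta_j$, equal to $(-1)^j$ near zero, starting from $\theta_1\equiv-1$.

Given $\theta_j$, Lemma 12 provides $\varepsilon_j<1/j$ such that
$$\mu^{\varepsilon_j}\{(-1)^jf\ge-\tau/2\}<e^{-\tau/(5\varepsilon_j)}. \tag{7.7}$$
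At fixed $\varepsilon_j$, the invariant measure is unique, so it depends weakly continuously on the drift in the uniform norm. The set in (7.7) is closed. Therefore (7.7) persists under uniformly small changes of the drift.

Since $\nabla f\to0$ as $U\to0$, there is $r_j>0$ such that (7.7) survives every modification of $\theta_j$ on $(0,r_j)$ with values in $[-1,1]$. Decrease $r_j$ so that $r_j<r_{j-1}/4$ and $\theta_j$ is constant on $(0,2r_j]$. Obtain $\theta_{j+1}$ by switching the sign across $[r_j/2,r_j]$, using a rescaled fixed smooth profile.

The limit $\theta$ satisfies $|\theta^{(i)}(s)|\le C_is^{-i}$. By property 1 of Lemma 11,
$$|\nabla^ib_\theta|\le C_i\varrho^{N-1-i}.$$
Thus $b_\theta\in C^{N-2}\subset C^k$, and its invariant measures satisfy (7.7) for every $j$.

Suppose they satisfied an LDP with rate function $I$. The lower bound, along even and odd $j$ respectively, would give $I\ge\tau/5$ on each of the open sets $\{f>-\tau/2\}$ and $\{f<\tau/2\}$. These sets cover $\mathbb T^d$. The upper bound would then contradict $\mu^\varepsilon(\mathbb T^d)=1$. ∎
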